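\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,mathrsfs}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Zl}{\ZZ_\ell}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Af}{\mathbf{A}_{\mathrm f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\et}{\text{\textup{\'et}}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Gal}{Gal}
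\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of the norm relations for GU(2,\,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the Euler system of Loeffler, Skinner and Zerbes for $\GU(2,1)$. The tame norm relation is read off from the upper-triangular coset decomposition of the Hecke polynomial, without cyclicity theorems, zeta integrals or harmonic analysis. The argument applies to all squarefree conductors prime to the bad primes.
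\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview of the results}

To build an Euler system from a Shimura variety, one needs a supply of cohomology classes and a proof that suitable combinations of them are compatible under norms. For the group $G=\GU(2,1)$ attached to an imaginary quadratic field $E$, this was carried out by Loeffler, Skinner and Zerbes \cite{LSZ}. Their classes are pushforwards of Eisenstein classes from modular curves. The hard part is the tame norm relation, which they prove indirectly in \cite[\S\S4--6 and Appendix]{LSZ}. A cyclicity theorem shows that some Hecke operator relates two consecutive classes, and the operator is then identified by evaluating zeta integrals on a dense set of principal series.

We show that neither step is needed. Write the Hecke polynomial as a sum of upper-triangular cosets. Modulo the action of a mirabolic subgroup, this sum collapses to a product of two factors. One factor is the test vector, and the other can be cancelled. The calculation takes about a page, and it covers split and inert primes, including $2$. It also allows both primes above a split prime to divide the conductor.

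\begin{ltheorem}\label{thmA}
Let $K_G\subset G(\Af)$ be open compact, and let $\Sigma$ be a finite set of primes containing those which ramify in $E$ or divide the level of $K_G$. Let $\cR$ be the set of all squarefree ideals of $E$ prime to $\Sigma$. Let $0\le r\le a$ and $0\le s\le b$, and put $k=a+b-r-s$ and $C=(2^{k+2}-1)(3^{k+2}-1)$. There are classes
\[
 \Xi_\fm\in H^3_\mot\left(Y_G(K_G)\times_E E[\fm],\ \sD^{a,b}\{r,s\}(2)\right)\qquad(\fm\in\cR),
\]
defined over the ray class fields $E[\fm]$, such that:
\begin{enumerate}
\item For $\fm\mid\fn$ in $\cR$ we have
\[
 \norm^{E[\fn]}_{E[\fm]}(\Xi_\fn)=\Big(\prod_{w\mid\fn/\fm}\cP'_w(\sigma_w^{-1})\Big)\,\Xi_\fm ,
\]
where $\cP'_w$ is the transposed Hecke polynomial and $\sigma_w$ is the arithmetic Frobenius.
\item For every prime $\fp\nmid\Sigma\Nm(\fm)$ of $E$, the $\fp$-adic realisation of $C\,\Xi_\fm$ is integral.
\item The class $\Xi_1$ is the pushforward of the weight $k$ Eisenstein class, with unramified data outside $\Sigma$ and any prescribed integral data at $\Sigma$.
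\end{enumerate}
\end{ltheorem}

Theorem A of \cite{LSZ} concerns only those $\fm$ which are prime to an auxiliary integer $c$ and are divisible by at most one prime above each rational prime. It follows by restricting the family $C\,\Xi_\fm$ to these ideals. (For the classes smoothed by $c$, see Remark \ref{rem:c}.) The same local formalism gives the norm relation at $p$ in a few lines, and so we also obtain Theorem B of \emph{op.\,cit.}, for the larger set $\cR$.

\begin{ltheorem}\label{thmB}
Let $\Pi$ be a regular algebraic, essentially conjugate self-dual, cuspidal automorphic representation of $\GL_3/E$, unramified outside $\Sigma$ and ordinary above a prime $p\notin\Sigma$. Suppose that its $p$-adic Galois representation $V_\Pi$ is irreducible, and let $c>1$ be prime to $6p\Sigma$. Then there are a lattice $T^*\subset V_\Pi^*$ and classes $\mathbf c_\fm\in H^1_{\mathrm{Iw}}(E[\fm p^\infty],T^*)$, for $\fm\in\cR$ prime to $pc$, such that
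\[
 \norm^\fn_\fm(\mathbf c_\fn)=\Big(\prod_{w\mid\fn/\fm}P_w(\Pi,\sigma_w^{-1})\Big)\,\mathbf c_\fm
 \qquad(\fm\mid\fn),
\]
where $P_w(\Pi,X)=\det(1-X\operatorname{Frob}_w^{-1}:V_\Pi(1))$.
\end{ltheorem}

The precise form of this result, \cite[Theorem 12.3.1]{LSZ}, includes two further properties: compatibility with twists, and a local condition at $p$. We prove both in Theorem \ref{thm:extra}.

The geometric construction and the test vectors are those of \cite{LSZ}; what is new is the proof that they work. The functional $Z$ of \S\ref{sect:inv}, obtained by shrinking a Schwartz function to a point, comes from the zeta-integral computations of \cite{LSZb}. The closest earlier use of it is by Groutides \cite{Gro1,Gro2}, who passes to mirabolic double cosets in the Rankin--Selberg and Asai settings, with the same central factor as in Lemma \ref{lem:Z}(b). In \cite{Gro1} this is combined with cyclicity and zeta integrals. Cai, Fan and Lai \cite{CFL} give a general approach at split primes, which includes $\GU(2,1)$. It uses the relative Satake isomorphism, and for Eisenstein classes it depends on a mixed-characteristic form of results of Sakellaridis and Wang. Proofs by explicit cosets, for other Euler systems, appear in \cite{LLZ} and in the general framework of Shah \cite{Sha}; see also the seed relations of \cite{Bou}. At $p$, our argument is a special case of the method of \cite{Loe}, and the treatment of twists follows the idea of \cite[\S11]{LSZ}.

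\subsection{Outline of the paper}

After fixing notation in \S\ref{sect:groups}, we prove the local identity in \S\ref{sect:local}. This section is the heart of the paper. Theorem \ref{thmA} is deduced in \S\ref{sect:global}. We treat the prime $p$ in \S\ref{sect:wild}, and prove Theorem \ref{thmB} in \S\ref{sect:galois}.

The results we quote are foundational ones, on which \cite{LSZ} also rests. For Theorem \ref{thmA} they are listed in \S\ref{sect:inputs}. In \S\ref{sect:galois} we also use the description of the cohomology of Picard modular surfaces and, for the local condition only, a theorem of Nekov\'a\v r and Nizio\l.

\section{The groups $G$ and $H$}\label{sect:groups}

\subsection{Fields}

Let $E$ have discriminant $-D$ and ring of integers $\cO$. Put $\delta=\sqrt{-D}$, and choose $\epsilon\in\cO$ with $\epsilon-\bar\epsilon=\delta$. We write $\sigma(x)$ for the Artin symbol of a finite idele $x$ of $E$, normalised so that a uniformiser at $w$ maps to $\sigma_w$.

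\subsection{The group $G$}

For a ring $R$, let
\[
 G(R)=\{(g,\nu)\in\GL_3(\cO\otimes R)\times R^\times:{}^t\bar gJg=\nu J\},
 \qquad J=\smat{&&\delta^{-1}\\&1&\\-\delta^{-1}&&},
\]
and let $\mu$ be the character $\det(\bar g)/\nu$. If $L$ is an open compact subgroup, local or adelic, we put $L[\fm]=\{g\in L:\mu(g)\equiv1\bmod\fm\}$.

The upper-triangular subgroup $B$ contains the elements
\[
 t(z)=\left(\diag(z\bar z,\bar z,1),\,z\bar z\right),\qquad
 n(y,x)=\left(\smat{1&\delta y&x+\epsilon y\bar y\\&1&\bar y\\&&1},\,1\right),
\]
for $z\in(\cO\otimes R)^\times$, $y\in\cO\otimes R$ and $x\in R$. They satisfy
\begin{equation}\label{eq:conj}
 t(z)\,n(y,x)\,t(z)^{-1}=n(zy,z\bar zx),\qquad \mu(t(z))=z .
\end{equation}
The $n(y,x)$ form the unipotent radical of $B$, and the $n(0,x)$ form a normal subgroup $N'$ of $B$. We put $n(y)=n(y,0)$, so that $n(y)n(y')\equiv n(y+y')$ modulo $N'$.

\subsection{The group $H$}

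Let $H\subset G$ consist of the matrices
\[
 \smat{h_{11}&&h_{12}\\&z&\\h_{21}&&h_{22}},\qquad (h_{ij})\in\GL_2(R),\quad \nu=\det(h_{ij})=z\bar z .
\]
It acts on row vectors $v=(v_1,v_2)$ through $(h_{ij})$, and on functions by $(h\phi)(v)=\phi(vh)$. The stabiliser of $e=(0,1)$ is the \emph{mirabolic subgroup} $Q=\{t(z)n(0,x)\}$.

\section{Local norm relations}\label{sect:local}

Fix a prime $\ell\nmid D$. We write $G_\ell=G(\Ql)$, and similarly for the other groups. Put $K=G(\Zl)$, $H^0=H(\Zl)$ and $Q^0=Q(\Zl)$. Let $S\in H_\ell$ be the scalar matrix $\ell$, which is central in $G_\ell$. Let $\cS$ be the space of $\QQ$-valued Schwartz functions on $\Ql^2$, and $\phi_0=\ch(\Zl^2)$. We normalise the Haar measures on $H_\ell$ and $\Ql^2$ so that $H^0$ and the set $eH^0$ of primitive vectors have volume $1$.

\subsection{Invariant maps}\label{sect:inv}

\begin{definition}
Let $L\subset K$ be an open subgroup. An \emph{invariant map of level $L$} is a bilinear map $\fz$ from $\cS\times\QQ[G_\ell]$ to a $\QQ$-vector space such that
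\[
 \fz(h\phi,hgl)=\fz(\phi,g)\qquad(h\in H_\ell,\ g\in G_\ell,\ l\in L).
\]
\end{definition}

For an open compact subgroup $V\subset H_\ell$, the orbit $eV$ is open and compact, and we put $\phi_V=\ch(eV)/\vol(eV)$. If $V'\subset V$, then $\phi_V$ is the average of the $V$-translates of $\phi_{V'}$. Hence
\[
 Z(g)=\fz(\phi_V,g)
\]
is the same for all $V\subset H_\ell\cap gLg^{-1}$. We extend $Z$ linearly to the group algebra $\QQ[G_\ell]$.

\begin{lemma}\label{lem:Z}
\leavevmode
\begin{enumerate}[(a)]
\item For $h\in Q_\ell$ and $l\in L$ we have $Z(hgl)=|\nu(h)|\,Z(g)$.
\item If the image of $\xi\in\QQ[G_\ell]$ in $\QQ[G_\ell/L]$ is fixed by $H^0$, then $Z(\xi)=\fz(\phi_0,(1-S)\xi)$.
\item If $V\subset H^0\cap gLg^{-1}$, then $[Q^0:Q^0\cap V]\,Z(g)=\vol(V)^{-1}\fz(\ch(eV),g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\phi_{hVh^{-1}}=|\nu(h)|\,h\phi_V$ when $eh=e$. In (b) we may average $\phi_V$ over $H^0$, which gives $\phi_{H^0}=\phi_0-S^{-1}\phi_0$. For (c), the map $h\mapsto eh$ carries the measure on $H^0$ to the measure on $eH^0$, so $\vol(eV)=\vol(Q^0V)=[Q^0:Q^0\cap V]\vol(V)$.
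\end{proof}

\subsection{The operator $\cP_w$}\label{sect:Pw}

Let $w\mid\ell$ be a prime of $E$, of norm $q$. Let $\varpi_w\in(E\otimes\Ql)^\times$ have component $\ell$ at $w$, and component $1$ at $\bar w$ if $\ell$ is split. We define diagonal elements $t_1,t_2,t_3$ as follows.
\begin{itemize}
\item If $\ell$ is split, $w$ identifies $G_\ell$ with $\GL_3(\Ql)\times\Ql^\times$. Let $t_i$ have $\ell$ in the $i$-th diagonal place, $1$ in the other two, and $\nu=\ell$. Then $t_1=t(\varpi_w)$ and $t_3=S\,t(\varpi_{\bar w})^{-1}$.
\item If $\ell$ is inert, let $t_1=t(\ell)$, $t_2=S$ and $t_3=S^2t_1^{-1}$.
\end{itemize}
In both cases $\mu(t_i)=\varpi_w$.

\begin{definition}
Let $\cP_w(X)$ be the polynomial over the spherical Hecke algebra which acts as $\prod_i(1-\lambda(t_i)X)$ on the spherical vector of the normalised induction of each unramified character $\lambda$ of $B_\ell$. Let $\cP'_w$ be its transpose, obtained by applying $g\mapsto g^{-1}$.
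\end{definition}

The $\lambda(t_i)$ are the Satake parameters of the base change to $\GL_3(E_w)$, so this is the polynomial $\cP_w$ of \cite{LSZ}. Regard $E_w$ as a summand of $E\otimes\Ql$, and put
\[
 A_w=\frac1q\sum_{y\in\ell^{-1}\cO_w/\cO_w}n(y),
\]
for a fixed set of representatives containing $0$.

\begin{lemma}\label{lem:cosets}
For each $i$, the coefficient of $X^i$ in $\cP_w$ is represented in $\QQ[G_\ell/K]$ by a combination of elements of $B_\ell$ with $\mu=\varpi_w^i$. These can be chosen so that the resulting representative $P_w\in\QQ[B_\ell]$ of $\cP_w(1)$ satisfies
\begin{equation}\label{eq:factor}
 P_w=(1-\vartheta)(1-qt_1A_w)+(1-qt_1)R\qquad\text{in }\QQ[B_\ell/N'_\ell]
\end{equation}
for some $R$. Here $\vartheta=\ell^{-1}t_3$ if $\ell$ is split, and $\vartheta=S$ if $\ell$ is inert.
\end{lemma}

\begin{proof}
Let $T_i$ denote the sum of representatives for $Kt_1\cdots t_iK/K$. Given upper-triangular representatives, its eigenvalue on the spherical vector is found by sending unipotent elements to $1$ and $(t_1,t_2,t_3)$ to $(q^{-1}\lambda(t_1),\lambda(t_2),q\lambda(t_3))$.

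Suppose that $\ell$ is split. The usual representatives for $T_1$ and $T_2$ are
\[
 \smat{\ell&*&*\\&1&\\&&1},\ \smat{1&&\\&\ell&*\\&&1},\ \smat{1&&\\&1&\\&&\ell}
 \qquad\text{and}\qquad
 \smat{\ell&&*\\&\ell&*\\&&1},\ \smat{\ell&*&\\&1&\\&&\ell},\ \smat{1&&\\&\ell&\\&&\ell},
\]
where each $*$ runs over the residues modulo $\ell$. Passing to $B_\ell/N'_\ell$ forgets the top right entry, so
\[
 T_1=\ell^2t_1A_w+\ell t_2A_{\bar w}+t_3,\qquad
 T_2=\ell^2t_1t_2A_{\bar w}+\ell t_1t_3A_w+t_2t_3,\qquad T_3=t_1t_2t_3 .
\]
Taking eigenvalues shows that $\cP_w(X)=1-\ell^{-1}T_1X+\ell^{-1}T_2X^2-T_3X^3$. Collecting terms, we find
\[
 P_w=(1-\ell^{-1}t_3)(1-\ell t_1A_w)+(1-\ell t_1)\,t_2\,(\ell^{-1}t_3-A_{\bar w}).
\]

Suppose that $\ell$ is inert. The Bruhat--Tits tree has valencies $\ell^3+1$ and $\ell+1$ \cite{Tit}, and $Kt_1K/K$ is the set of $(\ell^3+1)\ell$ vertices at distance $2$ from the vertex fixed by $K$. The elements
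\[
 n(y,x)\,t_1\quad(y\in\cO/\ell,\ x\in\ZZ/\ell^2),\qquad S\,n(0,x/\ell)\quad(0<x<\ell),\qquad t_3
\]
lie in $Kt_1K$; for the last two types, use the Cartan decomposition of $\SL_2\subset H$. They give $\ell^4+\ell$ distinct cosets, hence all of them. Thus
\[
 T_1=q^2t_1A_w+(\ell-1)S+t_3 .
\]
Taking eigenvalues shows that $\cP_w(X)=(1-SX)\big(1-q^{-1}(T_1-(\ell-1)S)X+S^2X^2\big)$. Since $S^2=t_1t_3$, we find
\[
 P_w=(1-S)(1-qt_1A_w)-(1-qt_1)\,q^{-1}t_3\,(1-S).\qedhere
\]
\end{proof}

\subsection{The tame relation}

Let $u_w=n(y)$, where $y$ is the element $\ell^{-1}$ of the summand $E_w$, and put
\[
 \Delta_w=\tfrac{q-1}{q}\,(1-u_w).
\]

\begin{theorem}[Local norm relation]\label{thm:local}
\leavevmode
\begin{enumerate}[(i)]
\item Every invariant map of level $K$ satisfies $\fz(\phi_0,P_w)=Z(\Delta_w)$.
\item If $\ell=w\bar w$ is split, every invariant map of level $K[\bar w]$ satisfies $Z(\Delta_{\bar w}P_w)=Z(\Delta_{\bar w}\Delta_w)$.
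\end{enumerate}
\end{theorem}

\begin{proof}
Let $y\in E\otimes\Ql$ have component $0$ at $w$; so $y=0$ if $\ell$ is inert. We claim that, at either level,
\begin{equation}\label{eq:key}
 Z\big(n(y)P_w\big)=Z\big((n(y)-S\,n(\ell y))\,\Delta_w\big).
\end{equation}
By Lemma \ref{lem:Z}(a), the restriction of $Z$ to $B_\ell$ factors through $B_\ell/N'_\ell$, and $Z(qt_1\xi)=Z(\xi)$ for all $\xi$. As $t_1$ commutes with $n(y)$ and $\vartheta$, the identity \eqref{eq:factor} gives
\[
 Z\big(n(y)P_w\big)=Z\big(n(y)(1-\vartheta)(1-A_w)\big).
\]
If $\ell$ is inert, then $n(y)\vartheta=S\,n(\ell y)$. If $\ell$ is split, then $n(y)\vartheta=\ell^{-1}t(\varpi_{\bar w})^{-1}\cdot S\,n(\ell y)$ by \eqref{eq:conj}, and the first factor may be dropped by Lemma \ref{lem:Z}(a). Finally, the group $t(\cO_w^\times)$ lies both in $Q^0$ and in the level, so conjugation by it preserves $Z$. It fixes $n(y)$ and $n(\ell y)$, and it conjugates each of the $q-1$ nontrivial terms of $A_w$ to $u_w$. So we may replace $1-A_w$ by $\Delta_w$, which proves \eqref{eq:key}.

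For (ii), subtract \eqref{eq:key} with $n(y)=u_{\bar w}$ from \eqref{eq:key} with $y=0$. The terms involving $S$ cancel, because $n(\ell y)$ lies in the level and commutes with $\Delta_w$ modulo $N'$.

For (i), take $y=0$ in \eqref{eq:key} and apply Lemma \ref{lem:Z}(b) to $\xi=P_w$. This gives
\[
 \fz(\phi_0,(1-S)P_w)=Z((1-S)\Delta_w),
\]
and it remains to cancel $1-S$. It suffices to do so for the universal invariant map of level $K$, whose target is the space of coinvariants
\[
 \big(\cS\otimes\QQ[G_\ell/K]\big)_{H_\ell}\ \cong\bigoplus_{g\in H_\ell\backslash G_\ell/K}\cS^{\,H_\ell\cap gKg^{-1}}.
\]
(We have identified the coinvariants of each compact group with its invariants, by averaging.) As $S$ lies in $H_\ell$, its action on $\QQ[G_\ell/K]$ induces the dilation $\phi\mapsto S^{-1}\phi$ on each summand. No nonzero Schwartz function is invariant under this dilation, so $1-S$ is injective.
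\end{proof}

\subsection{Integrality}

\begin{lemma}\label{lem:int}
Let $\fa\ne1$ be an ideal dividing $\ell$, and let $\fz$ have level $K[\fa]$. Then $Z(\prod_{w\mid\fa}\Delta_w)$ is a $\ZZ[1/\ell]$-linear combination, independent of $\fz$, of terms $\vol(V)^{-1}\fz(\ch(eV),g)$ with $V=H^0\cap gK[\fa]g^{-1}$.
\end{lemma}

\begin{proof}
Each $g$ occurring in $\prod_{w\mid\fa}\Delta_w$ has coefficient $\pm\#(\cO/\fa)^\times/\Nm(\fa)$. By Lemma \ref{lem:Z}(c), it suffices to show that the prime-to-$\ell$ part of $[Q^0:Q^0\cap V]$ divides $\#(\cO/\fa)^\times$. The group $Q^0$ is an extension of $(\cO/\ell)^\times$ by a pro-$\ell$ group, which settles the case $\fa=(\ell)$. If $\fa=w$ is split, then $t(\cO_{\bar w}^\times)$ lies in $K[w]$ and commutes with $g$. So it lies in $V$, and this removes one factor $\ell-1$ from the index.
\end{proof}

\section{Construction of the motivic classes}\label{sect:global}

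\subsection{Algebraic representations}

Let $X$ and $\bar X$ be columns of three variables each. Let $D^{a,b}$ be the space of polynomials over $E$ of bidegree $(a,b)$ in $(X,\bar X)$, modulo multiples of ${}^t\bar XJX$, with the action $(gf)(X,\bar X)=f(g^{-1}X,\bar g^{-1}\bar X)$. Let $D^{a,b}\{r,s\}$ be its twist by $\bar\mu^r\mu^s$. These are the irreducible representations so denoted in \cite{LSZ}. Let $W^k$ be the space of symmetric tensors of degree $k$ on row vectors, with $h\in H$ acting by $v\mapsto vh^{-1}$. For $k=a+b-r-s$, the formula
\begin{equation}\label{eq:br}
 \br(v^{\otimes k})=(v_1X_1+v_2X_3)^{a-r}X_2^r\,(v_1\bar X_1+v_2\bar X_3)^{b-s}\bar X_2^s
\end{equation}
defines an $H$-equivariant map $\br:W^k\to D^{a,b}\{r,s\}$.

For $\fp\nmid D$, we give these spaces the $\cO_\fp$-lattices of integral tensors and integral polynomials. (The second is contained in the maximal admissible lattice used in \emph{op.\,cit.}) The map $\br$ respects them, since it is the restriction of a multilinear map with integer coefficients.

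\subsection{Shimura varieties and Eisenstein classes}\label{sect:inputs}

We use the Shimura datum for $H$, and hence for $G$, which sends $z=x+iy$ to $|z|^{-2}\smat{x&&y\\&z&\\-y&&x}$. We shall need the following standard facts.

\begin{enumerate}[({F}1)]
\item \emph{Canonical models} \cite{Del}. At neat levels, $Y_H(V)$ and $Y_G(L)$ are a smooth curve and a smooth surface over $E$. Passing to an open normal subgroup of the level gives a Galois covering, whose group is the quotient. The character $\mu$ induces maps $Y_G(L[\fm])\to\Spec E[\fm]$, under which right translation by $g$ covers $\Spec\sigma(\mu(g))$. The same holds for $H$.

\item \emph{Coefficients} \cite{Anc,Tor}; see also \cite[\S6]{LSZb}. Algebraic representations give equivariant relative Chow motives, which we denote by script letters. This construction is compatible with restriction from $G$ to $H$, and its \'etale realisations are the usual sheaves, on which $g$ acts through its component at $p$. Motivic and continuous \'etale cohomology have compatible pushforwards along finite maps of smooth varieties.

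\item \emph{The Eisenstein symbol} (Beilinson; see \cite[\S\S7.1--7.2]{LSZb}). There is an $H(\Af)$-equivariant map $\phi\mapsto\Eis^k_\phi$ from Schwartz functions on $\Af^2$ to $\varinjlim_VH^1_\mot(Y_H(V),\sW^k(1))$, pulled back from $\GL_2$. If $k=0$ we require $\phi(0)=0$. A positive rational scalar $c$ acts on these classes as $c^{-k}$.

\item \emph{Integral Eisenstein classes} (\cite{Kin}; see \cite[\S7.2 and \S9.1]{LSZb}). Let $c>1$ be prime to $6p$. Let $\phi=\phi^{(p)}\otimes\phi_p$ be $\ZZ$-valued, with $\phi_p$ supported in $\Zp^2$, and with component $\phi_0$ at the primes dividing $c$. Put
\[
 {}_c\phi(v)=c^2\phi(v)-\phi(\underline c\,v),
\]
where the idele $\underline c$ equals $c$ at the primes dividing $c$, and $1$ elsewhere. At any neat level which fixes $\phi$ and is integral at $p$, the $p$-adic realisation of $\Eis^k_{{}_c\phi}$ has a canonical integral lift ${}_c\!\Eis^k_\phi$. If $\phi_p=\ch(e+p^m\Zp^2)$ with $m\ge1$, then ${}_c\!\Eis^k_\phi\equiv{}_c\!\Eis^0_\phi\cup\,e^{\otimes k}$ modulo $p^m$.
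\end{enumerate}

\subsection{Pushforwards}\label{sect:push}

Let $L\subset G(\Af)$ be neat, $\fm$ any nonzero ideal, and $g\in G(\Af)$. For an open subgroup $V\subset H(\Af)\cap gL[\fm]g^{-1}$ we have the finite map
\[
 \iota_g:Y_H(V)\to Y_G(L)\times_EE[\fm],\qquad x\mapsto(xg,\mu(x)).
\]
Fix a $\QQ$-valued product Haar measure on $H(\Af)$, normalised as in \S\ref{sect:local} at the primes not dividing $D$. Choosing $V$ to fix $\phi$, and using $\br$ on coefficients, we define
\[
 \fz_\fm(\phi,g)=\vol(V)\,\sigma(\mu(g))^{-1}\,\iota_{g*}\big(\Eis^k_\phi\big)\ \in\ H^3_\mot\big(Y_G(L)\times_EE[\fm],\sD^{a,b}\{r,s\}(2)\big).
\]
Shrinking $V$ multiplies the pushforward by the index, so this class does not depend on $V$. We extend $\fz_\fm$ linearly in $g$.

\begin{proposition}\label{prop:push}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\fz_\fm(h\phi,hgl)=\fz_\fm(\phi,g)$ for $h\in H(\Af)$ and $l\in L[\fm]$.
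\item If $\fm\mid\fn$, then $\norm^{E[\fn]}_{E[\fm]}\fz_\fn(\phi,g)=\fz_\fm(\phi,g)$.
\item If $L\gamma L=\bigsqcup_i\gamma_iL$ with $\mu(\gamma_i)=\mu(\gamma)$, then
\[
 \sigma(\mu(\gamma))^{-1}\,[L\gamma^{-1}L]\,\fz_\fm(\phi,g)=\sum_i\fz_\fm(\phi,g\gamma_i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\fy_L(\phi,g)=\vol(V)\,\iota_{g*}(\Eis^k_\phi)$, which depends only on $\phi$ and $gL$. The map $\iota_{hg}$ is translation by $h$, followed by $\iota_g$, followed by $\Spec\sigma(\mu(h))^{-1}$. So (F3) gives $\fy_L(h\phi,hg)=\sigma(\mu(h))\,\fy_L(\phi,g)$, which proves (a). Part (b) is the transitivity of pushforward.

If $L'$ is open and normal in $L$, then $\fy_L(\phi,g)$ is the trace of $\fy_{L'}(\phi,g)$, so its pullback to level $L'$ is $\sum_{l\in L/L'}\fy_{L'}(\phi,gl)$. Hence $\ch(gL)\mapsto\fy_L(\phi,g)$ is a well-defined linear map from $C_c^\infty(G(\Af))$ to the direct limit of the cohomology groups, and it commutes with right translation. The operator $[L\gamma^{-1}L]$ takes $\ch(gL)$ to $\ch(gL\gamma L)$. Since pullback is injective with rational coefficients, (c) follows.
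\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sect:proofA}

We may assume that $K_G$ is neat; otherwise we shrink it at a prime of $\Sigma$ and push the resulting classes forward. Take $L=K_G=K_\Sigma\times\prod_{\ell\notin\Sigma}G(\Zl)$.

An \emph{integral datum} at $\Sigma$ is a sum of tensors $\vol(V_\Sigma)^{-1}\phi_\Sigma\otimes g_\Sigma$, where $\phi_\Sigma$ is a $\ZZ$-valued Schwartz function fixed by an open subgroup $V_\Sigma\subset H(\QQ_\Sigma)\cap g_\Sigma K_\Sigma g_\Sigma^{-1}$, with $\phi_\Sigma(0)=0$ if $k=0$. Fix such a datum $\delta_\Sigma$. For $\ell\notin\Sigma$, put
\[
 \delta_\ell[\fm]=
 \begin{cases}
  \phi_0\otimes1&\text{if }\ell\nmid\Nm(\fm),\\
  \phi_V\otimes\prod_{w\mid(\ell,\fm)}\Delta_w&\text{if }\ell\mid\Nm(\fm),
 \end{cases}
\]
and define
\[
 \Xi_\fm=\fz_\fm\Big(\delta_\Sigma\otimes\bigotimes_{\ell\notin\Sigma}\delta_\ell[\fm]\Big).
\]
Here $V\subset H_\ell$ is any sufficiently small open subgroup; by \S\ref{sect:inv} and Proposition \ref{prop:push}(a), the choice does not matter. Property (3) holds by definition.

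For (1), we may assume that $\fn=\fm w$, with $w\mid\ell$. Fixing the data away from $\ell$ makes $\fz_\fm$ an invariant map at $\ell$, of level $K[\bar w]$ if $\bar w\mid\fm$ and of level $K$ otherwise. By Proposition \ref{prop:push}(b) and (c), the two sides of (1) are $Z(\Delta_{\bar w}\Delta_w)$ and $Z(\Delta_{\bar w}P_w)$ in the first case, and $Z(\Delta_w)$ and $\fz(\phi_0,P_w)$ in the second. They are equal by Theorem \ref{thm:local}.

For (2), apply Lemma \ref{lem:int} at each $\ell\mid\Nm(\fm)$. The volumes cancel, and we find that $\Xi_\fm$ is a $\ZZ[1/\Nm(\fm)]$-linear combination of Galois conjugates of classes $\iota_{g*}(\Eis^k_\phi)$. In each term $\phi$ is $\ZZ$-valued, and $(\phi,g,V)$ has component $(\phi_0,1,H(\Zl))$ at every $\ell\nmid\Sigma\Nm(\fm)$. So it suffices to show that $C\Eis^k_\phi$ is integral at each $p\nmid\Sigma\Nm(\fm)$.

Choose $M$ prime to $p$, divisible by all the primes other than $p$ which divide $6\Sigma\Nm(\fm)$, and such that the scalars in $\hat\ZZ^\times$ congruent to $1$ modulo $M$ fix $\phi$. Let $c_0\in\{2,3\}$ be prime to $p$. Choose $c>1$ congruent to $1$ modulo $M$, and to $c_0$ modulo a high power of $p$. Then $\phi(\underline c\,v)=\phi(cv)$, so $\Eis^k_{{}_c\phi}=(c^2-c^{-k})\Eis^k_\phi$ by (F3). This class is integral by (F4), and $c^2-c^{-k}$ has the same $p$-adic valuation as $c_0^{k+2}-1$, which divides $C$. \qed

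\begin{remark}\label{rem:c}
Fix $c>1$ prime to $6\Sigma$. For $\fm$ prime to $c$, replacing each $\phi$ by ${}_c\phi$ gives smoothed classes ${}_c\Xi_\fm$. Only the data at $c$ have changed, so these classes also satisfy (1). By (F4), they are integral at all $\fp\nmid c\Sigma\Nm(\fm)$ without the factor $C$.
\end{remark}

\section{Norm relations at $p$}\label{sect:wild}

\subsection{The local relation}

Let $p\notin\Sigma$, and use the notation of \S\ref{sect:inv} with $\ell=p$. Let $I\subset G(\Zp)$ be the upper-triangular Iwahori subgroup, and $\tau=t(p)$. Then
\[
 I\tau I=\bigsqcup n(y,x)\,\tau I\qquad(y\in\cO/p,\ x\in\ZZ/p^2).
\]
We write $U$ for the sum of these $p^4$ representatives, and $U'$ for the operator $[I\tau^{-1}I]$. For $j\ge1$, put
\[
 g_j=n(1)\,\tau^j,\qquad d_j=p^{2j}\,\#(\cO/p^j)^\times .
\]

\begin{lemma}\label{lem:wild}
Every invariant map of level $I[p^j]$ satisfies
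\[
 d_jZ(g_jU)=d_{j+1}Z(g_{j+1})\qquad\text{and}\qquad
 d_jZ(g_j)=\vol(V_j)^{-1}\,\fz\big(\ch(e+p^{2j}\Zp^2),g_j\big),
\]
where $V_j=\{h\in H^0\cap g_jI[p^j]g_j^{-1}:eh\equiv e\bmod p^{2j}\}$.
\end{lemma}

\begin{proof}
Modulo $N'$ we have $g_j\,n(y,x)\,\tau=t(z)\,g_{j+1}\,t(z)^{-1}$ with $z=1+p^jy$. As $t(z)\in Q^0\cap I[p^j]$, this gives $Z(g_jU)=p^4Z(g_{j+1})$, which is the first identity.

The group $V_j$ contains the principal congruence subgroup of level $p^{2j}$, so $eV_j=e+p^{2j}\Zp^2$. For an element $t(z)n(0,x)$ of $Q^0$ we have
\[
 g_j^{-1}\,t(z)n(0,x)\,g_j=t(z)\,n\big(p^{-j}(1-z^{-1}),\ p^{-2j}(x+f(z))\big),
\]
where $f(z)\in\Zp$ depends only on $z$. So this element of $Q^0$ lies in $V_j$ exactly when $z\equiv1\bmod p^j$ and $x\equiv-f(z)\bmod p^{2j}$. Hence $[Q^0:Q^0\cap V_j]=d_j$, and Lemma \ref{lem:Z}(c) gives the second identity.
\end{proof}

\subsection{Classes in the $p$-tower}\label{sect:tower}

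Take $r=s=0$, fix $c>1$ prime to $6p\Sigma$, and let $\fm\in\cR$ be prime to $pc$. Let $L$ be $K_G$ with its component at $p$ replaced by $I$. Put $Y=Y_G(L)$ and $F_j=E[\fm p^j]$. In the data defining ${}_c\Xi_\fm$, replace the component at $p$ by $d_j\,\phi_V\otimes g_j$, with $V$ small. Applying $\sigma(\mu(\tau))^j\,\fz_{\fm p^j}$ gives a class
\[
 {}_c\Xi_{\fm,j}\in H^3_\mot(Y\times_EF_j,\sD^{a,b}(2)).
\]
(Only functions vanishing at $0$ occur at $p$, so the condition on $\phi_\Sigma(0)$ is no longer needed.)

\begin{proposition}\label{prop:tower}
These classes satisfy the relation of Theorem \ref{thmA}(1) in $\fm$, and
\[
 \norm^{F_{j+1}}_{F_j}\big({}_c\Xi_{\fm,j+1}\big)=U'\cdot{}_c\Xi_{\fm,j}.
\]
Their \'etale realisations have integral lifts $x_j$, and $U'$ acts on integral cohomology.
\end{proposition}

\begin{proof}
The proof of the relation in $\fm$ is unchanged. The relation in $j$ follows from Proposition \ref{prop:push} and the first identity of Lemma \ref{lem:wild}. The element $\tau^{-1}$ acts on $D^{a,b}$ by $(X_1,X_2,X_3)\mapsto(p^2X_1,pX_2,X_3)$, and likewise on $\bar X$. So it preserves the lattice, and therefore both $U'$ and the map on coefficients $g_j^{-1}\circ\br$ are integral. By Lemma \ref{lem:int} and the second identity of Lemma \ref{lem:wild}, the class is a $\ZZ[1/\Nm(\fm)]$-linear combination of Galois conjugates of classes $\iota_{g*}(\Eis^k_{{}_c\phi})$ with $\phi$ as in (F4). We define $x_j$ using the lifts ${}_c\!\Eis^k_\phi$.
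\end{proof}

\section{Mapping to Galois cohomology}\label{sect:galois}

\subsection{Automorphic Galois representations}

Let $\Pi$ be as in Theorem \ref{thmB}. Following \cite{LSZ}, we normalise it by a twist so that its weights at the two embeddings of $E$ are $(a+b,b,0)$ and $(a+b,a,0)$. The representation $V_\Pi$ is defined over a finite extension of a $p$-adic completion of $E$, with ring of integers $\cO_\fP$, and we extend all coefficients accordingly. At any unramified prime $w$, let $P_w(\Pi,X)$ be the Euler factor of $\Pi_w$; for $w\nmid p$ this agrees with the determinant in Theorem \ref{thmB}. Ordinarity means that, for each $\fp\mid p$, the polynomial $P_\fp(\Pi,\Nm(\fp)X)$ has a reciprocal root $\alpha_\fp\in\cO_\fP^\times$. Locally at $\fp$, the representation $V_\Pi^*$ then has an unramified one-dimensional quotient $V_\Pi^*/\mathcal F^1_\fp$, on which Frobenius acts as $\alpha_\fp$; see \cite[Theorem 1.2 and Lemma 2.2]{BLGHT}. Put $\alpha=\prod_{\fp\mid p}\alpha_\fp$.

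We use the following known description of the cohomology of $Y_G$. The representation $\Pi$ is the base change of a generic, essentially tempered, cuspidal representation $\pi$ of $G$, unramified outside $\Sigma$ \cite{Mok}. Moreover, $V_\Pi\otimes\pi_{\mathrm f}$ is a direct summand of $\varinjlim_LH^2_{\et,c}(Y_G(L)_{\bar E},(\sD^{a,b})^*)$. This is the computation of intersection cohomology in \cite{LR}, together with the fact that the boundary contributes only Eisenstein eigensystems \cite{Har}.

The eigenvalues of $[I\tau I]$ on $\pi_p^I$ are the numbers $p^2\lambda(\tau)$, where $\lambda$ runs over the Weyl conjugates of the inducing character \cite{Cas}. One of them is $\alpha$. Indeed, $\lambda(S)$ is $p^{a+b}$ times a root of unity, so $p^2\lambda(S)$ is not a unit. If $p$ is inert, we can therefore arrange that $\alpha=p^2\lambda(t_1)$. If $p=w\bar w$, we first arrange that $\alpha_w=p\lambda(t_1)$. Then $\alpha_{\bar w}=p\lambda(St_i^{-1})$ for some $i\ne1$, and we may take $i=3$, so that $\alpha=p^2\lambda(\tau)$.

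Choose an $\alpha$-eigenvector in $\pi_{\mathrm f}^L$, taking $K_\Sigma$ small enough for one to exist. By Poincar\'e duality it gives a Galois-equivariant map
\[
 \pr:H^2_\et\big(Y_{\bar E},\sD^{a,b}_{\cO_\fP}(2)\big)\to V_\Pi^*,
\]
which carries $U'$ to $\alpha$, and $\cP'_w(X)$ to $P_w(\Pi,X)$ for $w\nmid p\Sigma$. Its image is a lattice $T^*$.

\subsection{Proof of Theorem \ref{thmB}}\label{sect:proofB}

We first make the classes homologically trivial. Let $\Lambda=H^3_\et(Y_{\bar E},\sD^{a,b}_{\cO_\fP}(2))$, a finitely generated $\cO_\fP$-module. Take the factor of the characteristic polynomial of $U'$ on $\Lambda[1/p]$ whose roots are the non-unit eigenvalues, and multiply it by a power of $p$ killing $\Lambda_{\mathrm{tors}}$. Call the result $\theta$. Then $\theta(\alpha)\ne0$, the module $\Lambda_0=\theta(U')\Lambda$ is torsion-free, and $U'$ is bijective on $\Lambda_0$.

Let $y_j\in H^0(F_j,\Lambda_0)$ be the image of $\theta(U')x_j$. Proposition \ref{prop:tower} gives $(U')^{i-j}y_j=\norm^{F_i}_{F_j}(y_i)$ for $i\ge j$. The submodules $H^0(F_i,\Lambda_0)$ stabilise, so the right-hand side is divisible in $\Lambda_0$ by arbitrarily large powers of $p$ as $i$ grows. Hence $y_j=0$. The Hochschild--Serre edge map, followed by $\pr$, therefore sends $\alpha^{-j}\theta(U')x_j$ to a class
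\[
 c_{\fm,j}\in H^1(F_j,T^*).
\]
By Proposition \ref{prop:tower}, these classes are norm-compatible in $j$, and satisfy the required relation in $\fm$, modulo torsion.

The torsion subgroup of $H^1(F_j,T^*)$ is a quotient of $H^0(F_j,V_\Pi^*/T^*)$, which is contained in the group $H^0(E^{\mathrm{ab}},V_\Pi^*/T^*)$. The latter group is finite. Indeed, $V_\Pi$ is irreducible of dimension $3$ with distinct Hodge--Tate weights, so it is absolutely irreducible, and hence $H^0(E^{\mathrm{ab}},V_\Pi^*)=0$. If $\kappa$ is the order of this finite group, then the classes
\[
 \mathbf c_\fm=(\kappa\,c_{\fm,j})_{j\ge1}
\]
satisfy all the relations exactly. The constant $\kappa\,\theta(\alpha)$ which we have introduced is independent of $\fm$, and can be removed by rescaling the lattice. \qed

\subsection{Twists and local conditions}

\begin{theorem}\label{thm:extra}
The classes $\mathbf c_\fm$ have the following properties.
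\begin{enumerate}[(i)]
\item Let $\eta$ be a Gr\"ossencharacter of infinity-type $(s,r)$, with $0\le r\le a$ and $0\le s\le b$, and of conductor dividing $\fm p^j$, with $j\ge2$. Then the image of $\mathbf c_\fm$ in $H^1(F_j,V_\Pi^*\otimes\eta^{-1})$ comes, by \'etale realisation and projection, from a class in $H^3_\mot(Y_G(L[\fm p^j]),\sD^{a,b}\{r,s\}(2))$.
\item For each $\fp\mid p$, the image of $\mathbf c_\fm$ in $H^1_{\mathrm{Iw}}(E_\fp\otimes_EE[\fm p^\infty],V_\Pi^*/\mathcal F^1_\fp)$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $i\ge j$, the algebraic character $z\mapsto\bar z^rz^s$ defines a rank one sheaf $\chi$ on the zero-dimensional Shimura variety $\Spec F_i$. It is canonically trivial modulo $p^i$, and its pullback by $\mu$ is the sheaf attached to $\bar\mu^r\mu^s$. As a Galois character it is the restriction of $\eta^{-1}$, with the sign conventions of \cite{LSZ}.

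The constructions of \S\ref{sect:push} and \S\ref{sect:tower} apply in \'etale cohomology to the sheaf $\sD^{a,b}\boxtimes\chi$ on $Y\times_EF_i$, using the map \eqref{eq:br} and the Eisenstein class of weight $k=a+b-r-s$. Here $G(\Af)$ acts on the first factor only, and $\sigma(x)$ is read as the action of the idele $x$ on the pair $(\Spec F_i,\chi)$. We obtain integral classes $x_i^\chi$ and then, exactly as in \S\ref{sect:proofB}, norm-compatible classes $\kappa\,c_{\fm,i}^\chi\in H^1(F_i,T^*\otimes\chi)$. These come from motivic classes as claimed, because the pushforward defining $\fz_{\fm p^i}$ factors through $Y_G(L[\fm p^i])$, where our sheaf pulls back to $\sD^{a,b}\{r,s\}$.

By \eqref{eq:br}, the map on coefficients sends $e^{\otimes k}$ to
\[
 g_i^{-1}\br(e^{\otimes k})=X_3^{a-r}(X_3+p^iX_2)^r\,\bar X_3^{b-s}(\bar X_3+p^i\bar X_2)^s\equiv X_3^a\bar X_3^b\pmod{p^i}.
\]
The right-hand side does not depend on $(r,s)$, so (F4) gives $x_i^\chi\equiv x_i$ modulo $p^i$. The natural map from $H^2_\et(Y_{\bar E},\sD^{a,b}_{\cO_\fP}(2))/p^i$ to the cohomology with coefficients modulo $p^i$ is injective, with cokernel contained in $\Lambda_{\mathrm{tors}}$. By functoriality of the edge map, the difference between $c^\chi_{\fm,i}$ and $c_{\fm,i}$ in $H^1(F_i,T^*/p^i)$ is therefore killed by $\#\Lambda_{\mathrm{tors}}$. Corestricting to $F_j$ and letting $i\to\infty$, we find that the twist of $\mathbf c_\fm$ equals $\kappa\,c^\chi_{\fm,j}$ up to torsion.

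(ii) Write $\mathrm{Gr}=V_\Pi^*/\mathcal F^1_\fp$, and let $\mathrm{Gr}^\circ$ be the image of $T^*$. Let $F_{j,v}$ be the completion of $F_j$ at a prime $v$ of $E[\fm p^\infty]$ above $\fp$. By \cite[Theorem B]{NN}, the edge map sends the realisations of motivic classes into $H^1_{\mathrm g}$ at $v$. This applies with our coefficients, since up to Tate twist they are summands of the cohomology of abelian schemes over $Y$. Now $\mathrm{Gr}$ is unramified, and $\alpha_\fp$ is not a root of unity, being a Weil number of weight $a+b+2$. So $H^0(F_{j,v},\mathrm{Gr})$ and $H^1_{\mathrm g}(F_{j,v},\mathrm{Gr})$ vanish.

The image of $c_{\fm,j}$ in $H^1(F_{j,v},\mathrm{Gr}^\circ)$ thus lies in the torsion subgroup, which is the finite group $H^0(F_{j,v},\mathrm{Gr}/\mathrm{Gr}^\circ)$. On these groups, corestriction from $F_{i,v}$ to $F_{j,v}$ is divisible by the ramification index. The $p$-part of this index is unbounded as $i$ grows, so their inverse limit is zero.
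\end{proof}

\end{document}
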